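\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathcal S^n}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fG}{\mathfrak G}
\newcommand{\fR}{\mathfrak R}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname*{osc}}

\title[Uniform estimates without loss of derivatives]
{Uniform estimates without loss of derivatives from qualitative regularity of fully nonlinear elliptic equations}
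\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sobral and Teixeira proved that if all solutions of a compact,
scaling-invariant family of fully nonlinear elliptic equations are
$C^{1,\gamma}$, then they satisfy a uniform $C^{1,\beta}$ estimate for each
$\beta<\gamma$. We prove a stronger principle, in which the loss becomes a
gain. For $1<s\le2$ and $1\le p<\infty$, membership of the solutions in
$W^{s,p}_{\loc}$ is equivalent to a uniform
$W^{s+\varepsilon,p+\varepsilon}$ estimate for some $\varepsilon>0$.
Moreover, membership has to be checked only for the operators that are
recurrent under scaling. Qualitative $C^{1,\gamma}$ regularity for these
operators gives uniform $W^{1+\gamma,p}$ estimates for all $p<\infty$. We
also characterize the families that admit Calder\'on--Zygmund estimates.
Finally, we show that the H\"older endpoint $\beta=\gamma=1$ is false in every
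dimension $n\ge5$, and that no correction smaller than every power restores
it.
\end{abstract}

\maketitle

\section{Introduction}

A single power function shows how the H\"older and Sobolev scales differ. Let
$1<a<2$. Near the origin of $\R^n$, the function $|x|^a$ is of class
$C^{1,\gamma}$ when $1+\gamma\le a$, and of class $W^{s,p}$, with $p$ finite,
when $s<a+n/p$. The second condition is open, so membership in a Sobolev
space leaves some regularity in reserve. An arbitrary Sobolev function has no
such reserve. We show that the solutions of a compact, scaling-invariant
family of elliptic equations do, and that the reserve is uniform.

Let $\Sn$ be the space of symmetric $n\times n$ matrices, $n\ge2$. We write
$\cE=\cE_{n,\lambda,\Lambda}$ for the set of continuous $G\colon\Sn\to\R$ with
$G(0)=0$ and
\[
 \lambda\tr N\le G(M+N)-G(M)\le\Lambda\tr N\qquad(M\in\Sn,\ N\ge0).
\]
It is a compact metrizable space under locally uniform convergence.
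Multiplying a solution of $G(D^2u)=0$ by $t>0$ replaces $G$ with
\[
 (T_tG)(M)\coloneqq tG(t^{-1}M).
\]
A family $\fF\subset\cE$ is \emph{invariant} if $T_t\fF=\fF$ for all $t>0$.
The basic example is the scaling hull $\cH(F)$, the closure of
$\{T_tF:t>0\}$.

Sobral and Teixeira \cite[Theorem~4.1]{ST} proved the following. If $\fF$ is
compact and invariant, and all local solutions of all its equations are
$C^{1,\gamma}_{\loc}$ for some $\gamma\in(0,1]$, then
\begin{equation}\label{eq:holder}
 \|u\|_{C^{1,\beta}(B_{1/2})}\le C_{\beta,\fF}\|u\|_{L^\infty(B_1)}
 \qquad(0<\beta<\gamma)
\end{equation}
for all solutions in $B_1$. With Urbano, they carried the method to
degenerate equations \cite{STU}. The gap $\gamma-\beta$ drives their
iteration, and the endpoint is left undecided in \cite[Remark~4.2]{ST}. This
leads us to ask:

\begin{quote}
\emph{Must a uniform estimate be weaker than the qualitative regularity it
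comes from, and for which equations must that regularity be known?}
\end{quote}

Call $G$ \emph{recurrent} if $T_{t_j}G\to G$ along some sequence
$t_j\downarrow0$. Our main result, Theorem~\ref{thm:main}, reads as follows.
Let $\fF$ be compact and invariant, $1<s\le2$, and $1\le p<\infty$. The local
solutions of the recurrent members of $\fF$ belong to $W^{s,p}_{\loc}$ if and
only if, for some $\varepsilon>0$ and $C<\infty$,
\begin{equation}\label{eq:main}
 \|u\|_{W^{s+\varepsilon,p+\varepsilon}(B_{1/2})}\le C\|u\|_{L^\infty(B_1)}
\end{equation}
for all bounded solutions in $B_1$ of all equations in $\fF$. If the
solutions of the recurrent members are $C^{1,\gamma}_{\loc}$, then
\eqref{eq:main} holds with $s=1+\gamma$ for every finite $p$, and
\eqref{eq:holder} follows by embedding. The theorem of \cite{ST} is thus
obtained with a weaker hypothesis and a stronger conclusion. When $T_tF$
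converges as $t\downarrow0$ and as $t\uparrow\infty$, for instance, these two
limits are the only members of $\cH(F)$ that have to be examined.

The case $s=2$ has two further consequences. If the Hessians of solutions are
merely measures, then a uniform $W^{2+\varepsilon,1+\varepsilon}$ estimate
holds. For $p>n$, the family satisfies the $W^{2,p}$ estimate for
$G(D^2u)=f$ exactly when the homogeneous solutions of its recurrent members
lie in $W^{2,p}_{\loc}$. Caffarelli's theorem \cite{Caf} assumes a $C^{1,1}$
estimate for the homogeneous equation. Li and Zhang \cite{LZ} relaxed that
requirement, and Pimentel and Teixeira \cite{PT} moved it to the recession
operator, as Silvestre and Teixeira \cite{SiT} had done for $C^{1,\alpha}$
bounds. These results start from an a priori estimate, and so do the endpoint
moduli of \cite{ST2}. We assume none.

The restriction $p<\infty$ cannot be dropped. For $n\ge5$,
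Theorem~\ref{thm:counter} provides a smooth operator $F$ such that every
solution of every equation in $\cH(F)$ is $C^{1,1}_{\loc}$, while the
estimate
\begin{equation}\label{eq:modulus}
 |Du(x)-Du(0)|\le C\,\omega(|x|)\osc_{B_1}u\qquad(0<|x|<1/2)
\end{equation}
fails for $F$. Here $\omega$ is any prescribed function with
$\omega(r)=o(r^\beta)$ for all $\beta<1$, such as $r$ or $r\log^m(1/r)$. So
the theorem of \cite{ST} does not extend to $\beta=\gamma$ in general, and at
$\gamma=1$ it is optimal among moduli of continuity.

The positive results keep the idea of \cite{ST} that compactness confines a
solution-dependent parameter to a bounded range. Our parameter is not a
radius. It is a level of a maximal function of the type studied in \cite{DS},
and the iteration is a stopping-time argument in the spirit of
\cite{Caf,CP}. A bounded range of levels allows a larger exponent, much as in
Gehring's lemma \cite{Geh}. The $W^{3,\varepsilon}$ estimate of Armstrong,
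Silvestre and Smart \cite{ASS} makes the level sets stable and converts the
gain in integrability into a gain in smoothness. The counterexample starts
from the nonclassical solution of Nadirashvili, Tkachev and
Vl\u{a}du\c{t} \cite{NTV}.

Sections~\ref{sec:framework} and~\ref{sec:contraction} set up the maximal
function and the iteration. The main theorem is proved in
Section~\ref{sec:sobolev}, source terms are added in
Section~\ref{sec:source}, and Section~\ref{sec:counter} contains the
counterexample.

\section{Setting and preliminary estimates}\label{sec:framework}

We denote by $\cH_G(\Omega)$ the set of continuous viscosity solutions of
$G(D^2u)=0$ in $\Omega$. A constant is \emph{universal} if it depends only on
$n,\lambda,\Lambda$. For noninteger $s$, the space $W^{s,p}$ is the
Sobolev--Slobodeckij space. Until the end of Section~\ref{sec:sobolev} we fix
$1<s\le2$ and $1\le p<\infty$.

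\subsection{Rescaling and recurrence}

If $u$ solves the equation for $G$, $\ell$ is affine, and $a,r>0$, then
\begin{equation}\label{eq:rescale}
 v(y)=a^{-1}(u-\ell)(x_0+ry)\quad\text{solves}\quad(T_{r^2/a}G)(D^2v)=0.
\end{equation}
The \emph{recession set} of $G\in\cE$ is
\[
 \fR(G)\coloneqq\bigcap_{\tau>0}\overline{\{T_tG:0<t\le\tau\}}.
\]
It is nonempty and compact. It is also invariant, because the $T_t$ are
homeomorphisms of $\cE$ with $T_tT_{t'}=T_{tt'}$. An operator $G$ is recurrent
precisely when $G\in\fR(G)$.

We use two standard facts from \cite[Chapters~2 and~4]{CC}. First, if
$G_j\in\cE$ and $u_j\in\cH_{G_j}(\Omega)$ are locally uniformly bounded, then
along a subsequence $G_j\to G$ and $u_j\to u\in\cH_G(\Omega)$ locally
uniformly. Second, the local maximum principle gives
\begin{equation}\label{eq:lmp}
 \|u\|_{L^\infty(\Omega')}\le C\|u\|_{L^1(\Omega)}
 \qquad(u\in\cH_G(\Omega),\ \Omega'\Subset\Omega),
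\end{equation}
where $C$ depends only on $n,\lambda,\Lambda,\Omega',\Omega$.

\subsection{The maximal excess}

Let $Q=[-\frac12,\frac12)^n$, and let $\mathcal D$ be the collection of its
dyadic subcubes, including $Q$. For $J\in\mathcal D$, let $x_J$ be its center,
$r_J$ its side length, and $cJ$ the open concentric cube of side $cr_J$. If
$J\ne Q$, then $3J\subset2Q$ and $4J\subset\frac52Q$. For $u$ bounded on $3Q$
and $x\in Q$, put
\[
 E(u,J)\coloneqq\min_{\ell\text{ affine}}\|u-\ell\|_{L^\infty(3J)},
 \qquad
 N_su(x)\coloneqq\sup_{x\in J\in\mathcal D}r_J^{-s}E(u,J).
\]
We write $N_s^ku$ when the supremum is restricted to $r_J\ge2^{-k}$. A
\emph{normalized pair} $(G,u)$ consists of $G\in\cE$ and $u\in\cH_G(3Q)$ with
$|u|\le1$.

For $x\in Q$, let $\Psi u(x)$ be the infimum of the numbers $K$ such that
$|u(y)-P(y)|\le K|y-x|^3$ on $3Q$ for some polynomial $P$ of degree at most
two. There are universal $\varepsilon_0>0$ and $C$ such that every normalized
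pair satisfies
\begin{equation}\label{eq:w3}
 \int_Q(\Psi u)^{\varepsilon_0}\le C.
\end{equation}
This is the integrated form of \cite[Lemma~5.2]{ASS}, which needs only
uniform ellipticity, as explained in \cite[Section~6.2]{ST}. That lemma
concerns $x\in B_{1/2}$ and $y\in B_1$. To pass to cubes, cover $Q$ by
finitely many balls $B_{1/2}(z)$ with $z\in Q$. A polynomial admissible in
$B_1(z)$ with constant $K$ is bounded by $C(1+K)$ on $3Q$, and is therefore
admissible in $3Q$ with constant $C(1+K)$.

\begin{lemma}\label{lem:stability}
Let $(G_j,u_j)$ be normalized pairs, with $u_j\to u$ locally uniformly in
$3Q$. Then
\[
 \limsup_{j\to\infty}|\{N_su_j>3\mu\}|\le|\{N_su>\mu\}|\qquad(\mu\ge1).
\]
\end{lemma}

\begin{proof}
We first show that, for every bounded $v$,
\begin{equation}\label{eq:truncation}
 N_sv\le N_s^kv+C_n2^{-k}\Psi v.
\end{equation}
Let $x\in J\subset J'$ with $r_{J'}=2^{-k}$, and let $P,K$ be admissible in
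the definition of $\Psi v(x)$. By translation and scaling, $E(P,J)=c_Pr_J^2$
with $c_P$ independent of the cube. Also $|E(v,J)-E(P,J)|\le CKr_J^3$, and
likewise for $J'$. Since $s\le2$,
\[
 r_J^{-s}E(v,J)\le c_Pr_{J'}^{2-s}+CKr_{J'}
 \le r_{J'}^{-s}E(v,J')+2CKr_{J'}.
\]
This proves \eqref{eq:truncation}.

Now fix $k$. We have $E(u_j,Q)\le1$, while $E(u_j,J)\to E(u,J)$ for each
$J\ne Q$. Hence $N_s^ku_j\le N_su+1$ for large $j$. For such $j$,
\[
 \{N_su_j>3\mu\}\subset\{N_su>\mu\}\cup\{C_n2^{-k}\Psi u_j>1\}.
\]
By \eqref{eq:w3}, the last set has measure at most $C2^{-k\varepsilon_0}$. Let
$j\to\infty$ and then $k\to\infty$.
\end{proof}

\section{Contraction of level sets and recurrence}\label{sec:contraction}

We compare a qualitative property of one operator with a quantitative
property of a set of operators.

\begin{definition}
An operator $G\in\cE$ is \emph{tame} if every bounded $u\in\cH_G(3Q)$
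satisfies
\begin{equation}\label{eq:tame}
 \liminf_{t\to\infty}t^p|\{N_su>t\}|=0.
\end{equation}
A set $\fG\subset\cE$ is \emph{contractive} if there is $\bar\mu\ge1$ such
that every normalized pair $(G,u)$ with $G\in\fG$ satisfies
\begin{equation}\label{eq:contraction}
 |\{N_su>\mu\}|\le\tfrac14(4\mu)^{-p}
\end{equation}
for some $\mu\in[1,\bar\mu]$, which may depend on the pair.
\end{definition}

By \eqref{eq:rescale}, $G$ is tame if and only if $T_tG$ is.

\begin{lemma}\label{lem:open}
A nonempty compact set $\fG$ of tame operators has a contractive open
neighborhood in $\cE$.
\end{lemma}

\begin{proof}
Otherwise there are normalized pairs $(G_j,u_j)$ with
$\operatorname{dist}(G_j,\fG)\to0$ that violate \eqref{eq:contraction} for all
$\mu\in[1,j]$. A subsequence converges to a normalized pair $(G,u)$ with
$G\in\fG$. By \eqref{eq:tame}, there is $\mu\ge1$ such that
$|\{N_su>\mu\}|<\frac14(12\mu)^{-p}$. Lemma~\ref{lem:stability} then shows that
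$u_j$ satisfies \eqref{eq:contraction} at the level $3\mu$ for large $j$, a
contradiction.
\end{proof}

\begin{lemma}\label{lem:iteration}
Let $\fG$ be contractive, with $T_t\fG\subset\fG$ for $0<t\le1$. There are
$q>p$ and $C<\infty$ such that
\begin{equation}\label{eq:Lq}
 \int_Q(N_su)^q\le C
\end{equation}
for every normalized pair $(G,u)$ with $G\in\fG$. In particular, every member
of $\fG$ is tame.
\end{lemma}

\begin{proof}
Choose $q>p$ with $(4\bar\mu)^{q-p}\le2$. Let $\Phi_k$ be the supremum of
$\int_Q(N_s^ku)^q$ over the normalized pairs with $G\in\fG$. It is finite,
since $N_s^ku\le4^k$.

Fix such a pair and a level $\mu\in[1,\bar\mu]$ satisfying
\eqref{eq:contraction}. Let $\mathcal J$ consist of the maximal cubes
$J\in\mathcal D$ with $r_J\ge2^{-k}$ and $E(u,J)>\mu r_J^s$. These cubes are
disjoint and lie in $\{N_su>\mu\}$, and $N_s^ku\le\mu$ outside their union.
Since $E(u,Q)\le1$, each $J\in\mathcal J$ has a parent $\widehat J$, and
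\[
 E(u,J)\le E(u,\widehat J)\le\mu(2r_J)^s\le4\mu r_J^s.
\]
Let $\ell_J$ attain $E(u,J)$, and set
\[
 v_J(y)\coloneqq\frac{(u-\ell_J)(x_J+r_Jy)}{4\mu r_J^s},
 \qquad
 t_J\coloneqq\frac{r_J^{2-s}}{4\mu}<1.
\]
Then $(T_{t_J}G,v_J)$ is a normalized pair and $T_{t_J}G\in\fG$. By
maximality, the cubes strictly containing $J$ do not affect the value of
$N_s^ku$ on $J$. Hence
\[
 N_s^ku(x_J+r_Jy)\le4\mu\,N_s^kv_J(y)\qquad(y\in Q).
\]
It follows that
\[
 \int_Q(N_s^ku)^q
 \le\mu^q+(4\mu)^q\Phi_k\sum_{J\in\mathcal J}|J|
 \le\bar\mu^q+\tfrac14(4\mu)^{q-p}\Phi_k
 \le\bar\mu^q+\tfrac12\Phi_k.
\]
Thus $\Phi_k\le2\bar\mu^q$, and monotone convergence gives \eqref{eq:Lq}.

Finally, if $G\in\fG$ and $u\in\cH_G(3Q)$ is bounded, then $(T_tG,tu)$ is
normalized for small $t$. So $N_su\in L^q(Q)$, which implies \eqref{eq:tame}.
\end{proof}

The iteration uses $T_t$ only for $t<1$. Tameness is therefore decided by the
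recession set.

\begin{lemma}\label{lem:recession}
If every member of $\fR(G)$ is tame, then $\{T_tG:0<t\le\tau\}$ is
contractive for some $\tau\in(0,1]$, and $G$ is tame.
\end{lemma}

\begin{proof}
The compact sets $\overline{\{T_tG:t\le\tau\}}$ decrease to $\fR(G)$ as
$\tau\downarrow0$. One of them therefore lies in the open neighborhood of
$\fR(G)$ given by Lemma~\ref{lem:open}. By Lemma~\ref{lem:iteration}, $T_\tau G$
is tame, and hence so is $G$.
\end{proof}

The next proof follows the classical argument for Birkhoff's recurrence
theorem.

\begin{proposition}\label{prop:recurrence}
Let $\fF\subset\cE$ be compact and invariant. If its recurrent members are
tame, then all its members are tame.
\end{proposition}

\begin{proof}
Suppose not, and let $\mathcal Z$ be the collection of compact invariant
subsets of $\fF$ that contain a non-tame operator. Let $(\fG_i)$ be a nonempty
chain in $\mathcal Z$. Its intersection is nonempty, compact and invariant. If
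the intersection consisted of tame operators, it would have a contractive open
neighborhood by Lemma~\ref{lem:open}. By compactness, this neighborhood would
contain some $\fG_i$, all of whose members would then be tame by
Lemma~\ref{lem:iteration}. So the intersection belongs to $\mathcal Z$.

Zorn's lemma gives a minimal $\fG\in\mathcal Z$. Choose a non-tame $G\in\fG$.
We have $\fR(G)\subset\fG$, and $\fR(G)\in\mathcal Z$ by
Lemma~\ref{lem:recession}. Minimality forces $\fR(G)=\fG$. Thus $G$ is
recurrent and not tame, contrary to the hypothesis.
\end{proof}

\section{Uniform Sobolev estimates}\label{sec:sobolev}

It remains to translate between the maximal excess and Sobolev spaces, in
both directions.

\begin{lemma}\label{lem:sobolev-tame}
If $\cH_G(3Q)\subset W^{s,p}_{\loc}(3Q)$, then $G$ is tame.
\end{lemma}

\begin{proof}
Let $u\in\cH_G(3Q)$ be bounded, and put $\Omega=\frac52Q$. On $\Omega$, define
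$g=|D^2u|$ if $s=2$, and
\[
 g(y)=\Bigl(\int_\Omega\frac{|Du(y)-Du(z)|^p}{|y-z|^{n+(s-1)p}}\,dz\Bigr)^{1/p}
 \qquad\text{if }s<2.
\]
Extend $g$ by zero, so that $g\in L^p(\R^n)$. For $J\ne Q$, choose $\ell$
affine so that $u-\ell$ and its gradient have mean zero on $4J$. The rescaled
form of \eqref{eq:lmp} and Poincar\'e's inequality give
\[
 E(u,J)\le C\fint_{4J}|u-\ell|
 \le Cr_J\fint_{4J}\fint_{4J}|Du(y)-Du(z)|\,dz\,dy
 \le Cr_J^s\fint_{4J}g.
\]
The last step is Poincar\'e's inequality if $s=2$, and H\"older's inequality
in $z$ if $s<2$. Hence $N_su\le E(u,Q)+C\mathcal Mg$, where $\mathcal M$ is
the uncentered Hardy--Littlewood maximal operator over cubes. By the weak
$(1,1)$ inequality,
\[
 t^p|\{\mathcal Mg>t\}|\le Ct^{p-1}\int_{\{g>t/2\}}g
 \le C\int_{\{g>t/2\}}g^p\longrightarrow0\qquad(t\to\infty).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:gain}
Let $\fG$ be as in Lemma~\ref{lem:iteration}. There are $\varepsilon>0$ and
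$C<\infty$ such that $\|u\|_{W^{s+\varepsilon,p+\varepsilon}(B_{1/2})}\le C$
whenever $G\in\fG$, $u\in\cH_G(B_1)$ and $|u|\le1$.
\end{proposition}

\begin{proof}
Consider first a normalized pair $(G,v)$ with $G\in\fG$, and write
\[
 \Delta_h^3v(x)=v(x+3h)-3v(x+2h)+3v(x+h)-v(x).
\]
Given $x\in Q$ and $0<|h|<1/3$, choose $J\ni x$ with $r_J/6\le|h|<r_J/3$. All
four points lie in $3J$, and $\Delta_h^3$ annihilates polynomials of degree at
most two. Therefore
\[
 |\Delta_h^3v(x)|\le8E(v,J)\le C|h|^sN_sv(x),
 \qquad
 |\Delta_h^3v(x)|\le C|h|^3\Psi v(x).
\]
Let $q$ be as in \eqref{eq:Lq}. Take $\theta\in(0,1)$ so small that the
exponents
\[
 s'\coloneqq s+\theta(3-s),\qquad
 \frac1{q'}\coloneqq\frac{1-\theta}q+\frac\theta{\varepsilon_0}
\]
satisfy $q'>p$. H\"older's inequality, \eqref{eq:Lq} and \eqref{eq:w3} yield
\begin{equation}\label{eq:interpolation}
 \|\Delta_h^3v\|_{L^{q'}(Q)}
 \le C|h|^{s'}\bigl\|(N_sv)^{1-\theta}(\Psi v)^\theta\bigr\|_{L^{q'}(Q)}
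 \le C|h|^{s'}.
\end{equation}

Now cover $B_{1/2}$ by finitely many cubes $z+rQ$, with $z\in B_{1/2}$ and
$r=1/(4\sqrt n)$. Each pair $(T_{r^2}G,u(z+r\,\cdot))$ is normalized. Summing
\eqref{eq:interpolation} gives
$\|\Delta_h^3u\|_{L^{q'}(B_{1/2})}\le C|h|^{s'}$ for $|h|<r/3$. Together with
$|u|\le1$ and $s'<3$, this bounds $u$ in the Besov space
$B^{s'}_{q',\infty}(B_{1/2})$, by the characterization of that space through
differences. It embeds in $W^{s+\varepsilon,p+\varepsilon}(B_{1/2})$ whenever
$s+\varepsilon<s'$ and $p+\varepsilon\le q'$. For both facts, see
\cite[Section~1.11]{Tri}.
\end{proof}

\begin{theorem}[Qualitative regularity improves itself]\label{thm:main}
Let $1<s\le2$ and $1\le p<\infty$, and let $\fF\subset\cE_{n,\lambda,\Lambda}$
be nonempty, compact and invariant. Then the following three conditions are
equivalent.
\begin{enumerate}
\item All local solutions of all recurrent members of $\fF$ belong to
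$W^{s,p}_{\loc}$.
\item All recurrent members of $\fF$ are tame.
\item There are $\varepsilon>0$ and $C<\infty$, depending on $s,p,\fF$, such
that \eqref{eq:main} holds for all $G\in\fF$ and all bounded
$u\in\cH_G(B_1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:sobolev-tame} shows that (1) implies (2). Under (2),
Proposition~\ref{prop:recurrence} and Lemma~\ref{lem:open} show that $\fF$ is
contractive. If $u\ne0$, then $u/\|u\|_{L^\infty(B_1)}$ solves an equation in
$\fF$, and Proposition~\ref{prop:gain} gives (3). Finally, (3) applies in
every ball by \eqref{eq:rescale}, and so implies (1).
\end{proof}

\begin{corollary}\label{cor:holder}
Let $\fF$ be as in Theorem~\ref{thm:main}, and let $0<\gamma\le1$. Suppose
that the local solutions of its recurrent members are $C^{1,\gamma}_{\loc}$.
Then, for every $p\in[1,\infty)$, estimate \eqref{eq:main} holds uniformly
over $\fF$ with $s=1+\gamma$ and some $\varepsilon>0$. In particular,
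\eqref{eq:holder} holds.
\end{corollary}

\begin{proof}
If $u\in C^{1,\gamma}_{\loc}(3Q)$ is bounded, then so is $N_{1+\gamma}u$,
because $3J\subset2Q$ for $J\ne Q$. Hence condition (2) holds for every $p$.
For \eqref{eq:holder}, take $p>n/(\gamma-\beta)$ and use the Sobolev embedding.
\end{proof}

\begin{remark}
If the H\"older hypothesis is imposed on all of $\fF$, the corollary can also
be deduced by feeding \eqref{eq:holder} into the interpolation
\eqref{eq:interpolation}. This route does not reach Theorem~\ref{thm:main}.
For $(s-1)p\le n$, membership in $W^{s,p}$ gives no H\"older exponent for the
gradient at all.
\end{remark}

For one operator, the recession set suffices if an additive constant is
allowed.

\begin{corollary}\label{cor:single}
Let $F\in\cE$, and suppose that the local solutions of the recurrent members
of $\fR(F)$ belong to $W^{s,p}_{\loc}$. Then, for some $\varepsilon>0$ and
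$C<\infty$, all bounded $u\in\cH_F(B_1)$ satisfy
\[
 \|u\|_{W^{s+\varepsilon,p+\varepsilon}(B_{1/2})}
 \le C\bigl(1+\|u\|_{L^\infty(B_1)}\bigr).
\]
If $F^*=\lim_{t\downarrow0}T_tF$ exists, the hypothesis concerns $F^*$ alone.
\end{corollary}

\begin{proof}
All members of $\fR(F)$ are tame, by Lemma~\ref{lem:sobolev-tame} and
Proposition~\ref{prop:recurrence}. Take $\tau$ from Lemma~\ref{lem:recession}.
Apply Proposition~\ref{prop:gain} to the set $\{T_tF:t\le\tau\}$ and the
function $\tau u/(1+\|u\|_{L^\infty(B_1)})$.
\end{proof}

At $s=2$ and $p=1$ the hypothesis can be weakened further.

\begin{corollary}\label{cor:bv}
Let $\fF$ be as in Theorem~\ref{thm:main}. If every local solution of every
recurrent member has $Du\in BV_{\loc}$, then \eqref{eq:main} holds uniformly
over $\fF$ with $s=2$ and $p=1$.
\end{corollary}

\begin{proof}
It is enough to show that the measure $\nu=D^2u$ has no singular part. Suppose
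it has one. By Alberti's theorem \cite{Alb}, the polar $d\nu/d|\nu|$ has rank
one almost everywhere with respect to that part. Being symmetric, it has the
form $\pm\xi\otimes\xi$ with $|\xi|=1$. Choose a $|\nu|$-Lebesgue point $x$ of
the polar at which this holds and $r^{-n}|\nu|(B_r(x))\to\infty$. The last
condition provides radii $r_j\downarrow0$ with
$|\nu|(B_{r_j}(x))\le2^{n+1}|\nu|(B_{r_j/2}(x))$. Set
\[
 v_j(y)\coloneqq\frac{(u-\ell_j)(x+r_jy)}{r_j^{2-n}|\nu|(B_{r_j}(x))},
\]
where $\ell_j$ is affine and chosen so that $v_j$ and $Dv_j$ have mean zero on
$B_1$. Then $|D^2v_j|(B_1)=1$. By Poincar\'e's inequality and \eqref{eq:lmp},
the $v_j$ are locally uniformly bounded.

A subsequence converges to a solution $v$ of an equation in $\cE$. Moreover,
$D^2v=\pm\xi\otimes\xi\,\sigma$, where $\sigma\ge0$ is a measure with
$\sigma(\overline B_{1/2})\ge2^{-n-1}$. So $v$ is convex or concave, and not
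affine. After subtracting a supporting plane, we obtain a nonzero solution of
one sign with an interior zero. This contradicts the Harnack inequality.
\end{proof}

\section{Equations with a source term}\label{sec:source}

The gain from $p$ to $q$ in Lemma~\ref{lem:iteration} is the room needed to
run Caffarelli's perturbation argument \cite{Caf} at the exponent $p$ itself.

\begin{theorem}\label{thm:source}
Let $n<p<\infty$, and let $\fF\subset\cE$ be nonempty, compact and invariant.
The local solutions of its recurrent members belong to $W^{2,p}_{\loc}$ if and
only if there is $C<\infty$ such that
\[
 \|D^2u\|_{L^p(B_{1/2})}
 \le C\bigl(\|u\|_{L^\infty(B_1)}+\|f\|_{L^p(B_1)}\bigr)
\]
for all $G\in\fF$, all $f\in C(B_1)\cap L^p(B_1)$, and all bounded viscosity
solutions of $G(D^2u)=f$ in $B_1$.
\end{theorem}

\begin{proof}
The estimate with $f=0$ implies the qualitative statement. For the converse,
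take $s=2$. As in the proof of Theorem~\ref{thm:main}, \eqref{eq:Lq} holds on
$\fF$ for some $q>p$. We claim that there are $\mu\ge2$ and $\delta>0$ such
that
\begin{equation}\label{eq:source-step}
 |\{N_2u>\mu\}|\le\tfrac12(4\mu)^{-p}
\end{equation}
whenever $G\in\fF$, $G(D^2u)=f$ in $3Q$, $|u|\le1$ and
$\|f\|_{L^n(3Q)}\le\delta$.

Let $h$ solve $G(D^2h)=0$ in $\Omega=\frac52Q$, with $h=u$ on
$\partial\Omega$. Then $|h|\le1$. Let $N'$ be defined as $N_2$ with the cube
$Q$ omitted. Applying \eqref{eq:Lq} on each child of $Q$ gives
$\|N'h\|_{L^q(Q)}\le C$. The difference $z=u-h$ satisfies the Pucci
inequalities with right-hand sides $\pm|f|$, so $|z|\le C\delta$ by the ABP
estimate. By the $W^{2,\varepsilon}$ estimate \cite[Lemma~7.8]{CC} and a
covering, $z$ is touched from above and below in $\Omega$ by paraboloids of
opening $t$ at all points of $Q$ outside a set of measure
$C(\delta/t)^{\varepsilon_1}$, with $\varepsilon_1>0$ universal. At those
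points $N'z\le C_nt$. Taking $t=1/C_n$, we find
\[
 |\{N_2u>\mu\}|\le C(\mu-1)^{-q}+C\delta^{\varepsilon_1}.
\]
Since $q>p$, we obtain \eqref{eq:source-step} by choosing first $\mu$ and then
$\delta$.

By covering and \eqref{eq:rescale}, it now suffices to bound
$\|D^2u\|_{L^p(Q)}$ for a solution in $3Q$ with $|u|\le1$ and
$\|f\|_{L^p(3Q)}\le1$. Put $g=(\mathcal M(|f|^n\mathbf 1_{3Q}))^{1/n}$, so that
$\|g\|_{L^p}\le C$. For $t\ge1$, the set $\{N_2u>t\}$ is the union of the
maximal cubes $J$ with $E(u,J)>tr_J^2$. If such a cube contains a point where
$g\le\delta t$, then \eqref{eq:source-step} applies to
$(u-\ell_J)(x_J+r_Jy)/(4tr_J^2)$, where $\ell_J$ attains $E(u,J)$. Summing
over the cubes gives
\[
 |\{N_2u>4\mu t\}|\le\tfrac12(4\mu)^{-p}|\{N_2u>t\}|+|\{g>\delta t\}|.
\]
Thus the numbers $a_k=(4\mu)^{kp}|\{N_2u>(4\mu)^k\}|$ satisfy $a_0\le1$ and
$a_{k+1}\le\frac12a_k+b_k$, with $\sum b_k\le C\|g\|_{L^p}^p$. Hence
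$\sum a_k\le C$, that is, $\|N_2u\|_{L^p(Q)}\le C$. The second difference
quotients of $u$ with small step are bounded by $CN_2u$ on $Q$, and the
estimate follows.
\end{proof}

\section{Failure of the Lipschitz endpoint}\label{sec:counter}

The counterexample alternates two kinds of annuli in matrix space. On the
first kind, the operator is close to the Laplacian but lets the Hessian grow
at a power rate. On the second kind it equals the Laplacian, which stops the
growth. Throughout this section, $\|M\|_1$ is the sum of the absolute values
of the eigenvalues of $M$, and Lipschitz constants on $\Sn$ refer to this
norm. If $g(0)=0$ and $g$ is $\kappa$-Lipschitz with $\kappa<1$, then
$\tr+g\in\cE_{n,1-\kappa,1+\kappa}$.

\subsection{The Hessian of the Cartan profile}

Identify $\R^5$ with the space $V$ of traceless symmetric $3\times3$ matrices,
with $\langle x,y\rangle=\tr(xy)$. Let
\[
 \phi(x)\coloneqq\sqrt6\,\tr(x^3),\qquad w(x)\coloneqq\phi(x)/|x|.
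\]
The function $w$ is the nonclassical solution of \cite{NTV}, where the
differences of its Hessians are shown to be uniformly indefinite. Chu
\cite{Chu2} reproved this in the matrix model, and in \cite{Chu1} he allowed
nonnegative multiples of $D^2\phi$ to be added to $D^2w$. We need
indefiniteness to survive the addition of an arbitrary multiple of one fixed
matrix.

Define a commutative product on $V$ by
$\langle x\circ y,z\rangle=\sqrt6\,\tr(xyz)$, and write $L_xy=x\circ y$ and
$x^\sharp=x\circ x$. Then $D\phi=3x^\sharp$ and $D^2\phi=6L_x$. The group
$O(3)$ acts on $V$ by conjugation and preserves this structure. Each unit
vector is conjugate to
\[
 a_t\coloneqq\sqrt{\tfrac23}\,
 \operatorname{diag}\bigl(\cos t,\cos(t-\tfrac{2\pi}3),\cos(t+\tfrac{2\pi}3)\bigr)
\]
for some $t\in[0,\pi/3]$. We identify the plane $V_0$ of diagonal matrices
with $\mathbb C$ by $a_t=e^{it}$. Matrices with nonincreasing diagonal form the
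sector $0\le\arg z\le\pi/3$.

Direct computation gives $\phi(a_t)=\cos3t$ and $a_t^\sharp=e^{-2it}$, so that
$x\circ y=\bar x\bar y$ on $V_0$. The map $L_{a_t}$ preserves $V_0$ and
$V_0^\perp$. Its eigenvalues are
\begin{equation}\label{eq:spectrum}
 \pm1\quad\text{on }V_0,\qquad
 -\cos t,\ -\cos(t\pm\tfrac{2\pi}3)\quad\text{on }V_0^\perp,
\end{equation}
the last three corresponding to the elementary off-diagonal matrices. For
every unit $a\in V$ it follows that
\[
 |a^\sharp|=1,\quad a\circ a^\sharp=a,\quad\|L_a\|_{\mathrm{op}}=1,\quad
 \tr L_a=0,\quad\tr(L_a^2)=\tfrac72.
\]

Define a linear map $\cB\colon\mathcal S^5\to V$ by
$\langle\cB M,z\rangle=\tr(ML_z)$. Then $\cB(x\otimes x)=x^\sharp$, $\cB I=0$
and $\cB L_x=\frac72x$. By the spectral theorem,
\begin{equation}\label{eq:semidefinite}
 |\cB N|\le|\tr N|\qquad\text{if $N$ is semidefinite}.
\end{equation}
For $|a|=1$, the Hessian $W(a)\coloneqq D^2w(a)$ equals
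\[
 W(a)=6L_a-3(a^\sharp\otimes a+a\otimes a^\sharp)+\phi(a)(3a\otimes a-I).
\]
Consequently,
\begin{equation}\label{eq:traces}
 \tr W(a)=-8\phi(a),\qquad\cB W(a)=3Z(a),\qquad
 Z(a)\coloneqq5a+\phi(a)a^\sharp.
\end{equation}

Let $A=5\Pi-2I$, where $\Pi$ is the orthogonal projection onto $V_0$. Since
$\cB\Pi=1^\sharp+i^\sharp=0$,
\begin{equation}\label{eq:A}
 A\text{ is invertible},\qquad\tr A=0,\qquad\cB A=0.
\end{equation}

\begin{lemma}\label{lem:cartan}
There is $c>0$ such that, for all unit $a,b\in V$, all $\rho\ge0$ and all
$\sigma\in\R$, the matrix $X=\rho(W(a)-W(b))+\sigma A$ satisfies
\[
 \|X\|_1-|\tr X|\ge c\,(\rho|a-b|+|\sigma|).
\]
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the compact set formed by the quotients
$(W(a)-W(b))/|a-b|$ with $a\ne b$, and by the derivatives $dW_a\tau$ with
$|\tau|=1$ and $\tau\perp a$. The function $\|X\|_1-|\tr X|$ is continuous and
homogeneous of degree one, and it vanishes only at semidefinite matrices. The
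matrix $A$ is not semidefinite. By compactness, it therefore suffices to show
that $M+\sigma A$ is not semidefinite for $M\in\mathcal K$ and $\sigma\in\R$.
We prove this for every $A$ satisfying \eqref{eq:A}. These conditions are
invariant under $O(3)$.

\emph{Difference quotients.} By \eqref{eq:semidefinite}--\eqref{eq:A}, it is
enough to prove
\begin{equation}\label{eq:strict}
 3|Z(a)-Z(b)|>8|\phi(a)-\phi(b)|\qquad(a\ne b).
\end{equation}
The derivative of $\phi(a)a^\sharp$ along a unit vector $\tau\perp a$ is
$3\langle a^\sharp,\tau\rangle a^\sharp+2\phi(a)L_a\tau$. The two terms are
orthogonal, so its squared length is at most $9(1-\phi^2)+4\phi^2\le9$.
Integrating along a great circle gives $|Z(a)-Z(b)|\ge(5-3\pi/2)|a-b|>0$. This
proves \eqref{eq:strict} when $\phi(a)=\phi(b)$.

Otherwise we may suppose that $a$ and $b$ are conjugate to $a_{m+h}$ and
$a_{m-h}$, where $0\le m-h<m+h\le\pi/3$. We have
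\[
 Z(a_t)=\tfrac12\bigl(11e^{it}+e^{-5it}\bigr).
\]
For $t\in[0,\pi/3]$ this point lies in the sector $0\le\arg z\le\pi/3$. Indeed,
$2\operatorname{Im}Z(a_t)=11\sin t-\sin5t\ge0$, and
$-2\operatorname{Im}(e^{-i\pi/3}Z(a_t))$ is the same expression at $\pi/3-t$.
The map $Z$ commutes with conjugation. By the Hoffman--Wielandt inequality,
the distance between two symmetric matrices is at least the distance between
their ordered spectra. Hence
\[
\begin{aligned}
 |Z(a)-Z(b)|&\ge|Z(a_{m+h})-Z(a_{m-h})|
 =|11e^{3im}\sin h-e^{-3im}\sin5h|\\
 &\ge(11\sin h+\sin5h)\sin3m.
\end{aligned}
\]
On the other hand, $|\phi(a)-\phi(b)|=2\sin3h\sin3m$, and $\sin3m>0$. So
\eqref{eq:strict} follows from the identity
\[
 3(11\sin h+\sin5h)=16\sin3h+4\sin^3h+48\sin^5h.
\]

\emph{Derivatives.} Let $M=dW_a\tau$, and suppose that $N=M+\sigma A$ is
semidefinite. After a conjugation, $a=a_t$ with $t\in[0,\pi/3]$. Write
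$\tau=\alpha ie^{it}+\tau_1$ with $\tau_1\in V_0^\perp$. Then
$d\phi_a\tau=-3\alpha\sin3t$, and
\[
 dZ_a\tau=\tfrac{i\alpha}2\bigl(11e^{it}-5e^{-5it}\bigr)
 +\bigl(5\tau_1+2\phi(a)L_a\tau_1\bigr).
\]
The first term lies in $V_0$ and has squared length
$\alpha^2(9\cos^23t+64\sin^23t)$. The second lies in $V_0^\perp$ and has length
at least $3|\tau_1|$. Therefore
\[
 0\ge|\cB N|^2-(\tr N)^2\ge81\alpha^2\cos^23t+81|\tau_1|^2.
\]
This forces $\tau_1=0$ and $t=\pi/6$. Changing the signs of $\tau$ and $\sigma$
if necessary, we have $\tau=e^{2\pi i/3}$, $\tr N=24$ and $\cB N=24\tau$. Thus
$N\ge0$ and $\tr(N(I-L_\tau))=0$.

By \eqref{eq:spectrum} and $\tau^\sharp=\tau$, the matrix $I-L_\tau$ is
nonnegative with kernel $\R\tau$. Hence $N=24\,\tau\otimes\tau$, and in
particular $Na=0$. Also $Ma=0$, because $D^3w$ is symmetric and $D^2w$ is
constant along rays. So $\sigma Aa=0$, which gives $\sigma=0$ and
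$M=24\,\tau\otimes\tau$. But the restriction of $M$ to $V_0^\perp$ is
$6L_\tau+3I$, with eigenvalues $6,6,-3$. This is a contradiction.
\end{proof}

\subsection{Singular solutions near the Laplacian}

Solutions with unbounded Hessian in dimension five were found in \cite{NV}.
The point of the next proposition is that they occur arbitrarily close to the
Laplacian within one ellipticity class.

\begin{proposition}\label{prop:singular}
Let $n\ge5$. There is $\kappa\in(0,1)$ with the following property. For each
$\eta\in(0,\kappa)$ there are a $\kappa$-Lipschitz function $g\colon\Sn\to\R$
with $|g(M)|\le\eta\|M\|_1$, and a nonzero viscosity solution
$u\in C^1(\R^n)$ of
\[
 \Delta u+g(D^2u)=0
\]
that is positively homogeneous of a degree strictly between $1$ and $2$.
\end{proposition}

\begin{proof}
For small $\epsilon>0$, define on $V$
\[
 u(x)\coloneqq|x|^{-\epsilon^2}
 \Bigl(\tfrac12\langle Ax,x\rangle+\epsilon w(x)\Bigr),\qquad u(0)\coloneqq0.
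\]
For $r>0$ and $|a|=1$ we have $D^2u(ra)=r^{-\epsilon^2}U(a)$, where
\[
 U(a)=A+\epsilon W(a)+\epsilon^2R_\epsilon(a)
\]
and $R_\epsilon$ is bounded in $C^1$ on the sphere, uniformly in $\epsilon$.
Let $\Sigma=\{\rho U(a):\rho\ge0,\ |a|=1\}$. Consider a difference
$X=\rho U(a)-\rho'U(b)$ of two points of $\Sigma$, and put
$d=\epsilon\rho|a-b|+|\rho-\rho'|$. Since
$X=\rho(U(a)-U(b))+(\rho-\rho')U(b)$,
\[
 \bigl\|X-\epsilon\rho(W(a)-W(b))-(\rho-\rho')A\bigr\|_1\le C\epsilon d,
 \qquad\|X\|_1\le Cd,
\]
with $C$ independent of $\epsilon$. For small $\epsilon$,
Lemma~\ref{lem:cartan} gives $\|X\|_1-|\tr X|\ge cd/2$. Hence
$|\tr X|\le\kappa\|X\|_1$, with $\kappa\in(0,1)$ independent of $\epsilon$. In
other words, $-\tr$ is $\kappa$-Lipschitz on $\Sigma$. Since
$\tr U=O(\epsilon)$ and $U\to A$, a further decrease of $\epsilon$ gives
$|\tr Y|\le\eta\|Y\|_1$ for $Y\in\Sigma$.

Regard $u$ as a function on $\R^n=V\times\R^{n-5}$, and $\Sigma$ as a subset
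of $\Sn$. Take the McShane extension
\[
 M\longmapsto\inf_{Y\in\Sigma}\bigl(-\tr Y+\kappa\|M-Y\|_1\bigr)
\]
and truncate it between $-\eta\|M\|_1$ and $\eta\|M\|_1$. The resulting
function $g$ has the required bounds and equals $-\tr$ on $\Sigma$. So the
equation holds classically outside $\{0\}\times\R^{n-5}$. On that subspace $u$
and $Du$ vanish. As $u$ takes both signs on $V$ and has degree
$2-\epsilon^2<2$, no $C^2$ function touches it there from either side. Thus
$u$ is a viscosity solution in $\R^n$.
\end{proof}

\subsection{Trapping the Hessian}

A sufficiently wide annulus on which the operator is the Laplacian cannot be
crossed by the Hessian of a small solution. The proof is an improvement of
flatness of the kind used in \cite{Caf,Sav}.

\begin{lemma}\label{lem:trap}
There are universal $\eta_0>0$, $L\ge2$ and $C$ with the following property.
Suppose that $G\in\cE$ satisfies
\[
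 |G(M)-\tr M|\le\eta_0\ \text{ if }\|M\|_1\le1,
 \qquad
 G(M)=\tr M\ \text{ if }1\le\|M\|_1\le L.
\]
If $u\in\cH_G(B_1)$ and $|u|\le1$, then $|u(y)+u(-y)-2u(0)|\le C|y|^2$ for all
$y\in B_1$.
\end{lemma}

\begin{proof}
Choose $\rho\in(0,1/2)$ and $C_0$ so that the quadratic Taylor polynomial $P$
at the origin of any harmonic $h$ with $|h|\le1$ in $B_1$ satisfies
$\|D^2P\|_1\le C_0$ and $|h-P|\le\rho^2/4$ in $B_\rho$. We claim that there is
$\eta_0>0$ for which the following holds. If $H-H(0)\in\cE$ and
\begin{equation}\label{eq:near-laplace}
 |H(M)-\tr M|\le\eta_0\qquad(\|M\|_1\le1/\eta_0),
\end{equation}
then every solution of $H(D^2v)=0$ with $|v|\le1$ in $B_1$ satisfies
$|v-P|\le\rho^2/2$ in $B_\rho$, for some harmonic quadratic polynomial $P$ with
$\|D^2P\|_1\le C_0$. Indeed, by the H\"older estimate and stability,
counterexamples with $\eta_0\to0$ would have a subsequence converging locally
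uniformly to a harmonic function.

Put $m=1+2C_0+1/\eta_0$ and $L=m+3C_0+1/\eta_0$. Starting from $P_0=0$ and
$b_0=1$, we construct harmonic quadratic polynomials $P_k$, with Hessians
$A_k$, and numbers $b_k\in(0,1]$ such that
\begin{equation}\label{eq:trap}
 \|u-P_k\|_{L^\infty(B_{\rho^k})}\le b_k\rho^{2k}.
\end{equation}
The function $(u-P_k)(\rho^kx)/(b_k\rho^{2k})$ solves the equation for
\[
 H_k(M)=b_k^{-1}G(A_k+b_kM)=\tr M+b_k^{-1}(G-\tr)(A_k+b_kM).
\]
If $H_k$ satisfies \eqref{eq:near-laplace}, the claim produces $P_{k+1}$ with
$\|A_{k+1}-A_k\|_1\le C_0b_k$. We may then take either $b_{k+1}=b_k$ or
$b_{k+1}=b_k/2$.

As long as $\|A_k\|_1\le m$, we take $b_{k+1}=b_k=1$. Condition
\eqref{eq:near-laplace} holds because $\|A_k+M\|_1\le m+1/\eta_0\le L$. Suppose
that there is a first index $k_0$ with $\|A_{k_0}\|_1>m$. Then
$\|A_{k_0}\|_1\le m+C_0$, and from this index on we take $b_k=2^{k_0-k}$.
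Inductively $\|A_k-A_{k_0}\|_1\le2C_0$, so
\[
 1\le\|A_k+b_kM\|_1\le L\qquad(\|M\|_1\le1/\eta_0).
\]
Hence $H_k(M)=\tr M$ in this range, and the construction continues.

In either case, \eqref{eq:trap} holds for every $k$, with $\|A_k\|_1\le L$. If
$\rho^{k+1}\le|y|<\rho^k$, the second difference in the statement is at most
$4\rho^{2k}+L|y|^2\le(4\rho^{-2}+L)|y|^2$.
\end{proof}

\subsection{An operator with no endpoint estimate}

\begin{theorem}[The H\"older endpoint fails]\label{thm:counter}
Let $n\ge5$. There are $0<\lambda<\Lambda$ such that the following holds. Let
$\omega\colon(0,1)\to(0,\infty)$ satisfy $\omega(r)=o(r^\beta)$ as
$r\downarrow0$ for every $\beta<1$. Then there is a smooth
$F\in\cE_{n,\lambda,\Lambda}$ such that:
\begin{enumerate}
\item $\cH(F)=\{T_tF:t>0\}\cup\{\tr\}$;
\item all local solutions of all equations in $\cH(F)$ are $C^{1,1}_{\loc}$;
\item there is no $C$ for which \eqref{eq:modulus} holds for all bounded
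$u\in\cH_F(B_1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\kappa$ from Proposition~\ref{prop:singular}, fix $\kappa'\in(\kappa,1)$,
and put $\lambda=1-\kappa'$ and $\Lambda=1+\kappa'$. Let $\eta_0$ and $L$ be
the constants of Lemma~\ref{lem:trap}. Choose $\eta_j\downarrow0$ with
$2\eta_1\le\min\{\kappa,\kappa'-\kappa,\eta_0\}$, and let $g_j,u_j$ be given by
Proposition~\ref{prop:singular} for $\eta=\eta_j$.

The gradient $Du_j$ is nonzero and homogeneous of a degree in $(0,1)$. By the
assumption on $\omega$, there is $x_j\in B_{1/2}\setminus\{0\}$ such that
$v=u_j$ satisfies
\begin{equation}\label{eq:violation}
 |Dv(x_j)-Dv(0)|>j\,\omega(|x_j|)\osc_{B_1}v.
\end{equation}
For $G\in\cE$, let $v_G\in\cH_G(B_1)$ be the solution with boundary values
$u_j$. As $G\to\tr+g_j$, we have $v_G\to u_j$ uniformly on $\overline B_1$ and
in $C^1_{\loc}(B_1)$. This follows from stability, equicontinuity up to the
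boundary, uniqueness, and the interior $C^{1,\alpha}$ estimate
\cite[Proposition~4.14, Corollaries~5.4 and~5.7]{CC}. Hence $v_G$ satisfies
\eqref{eq:violation} for all $G$ in an open neighborhood $\mathcal U_j$ of
$\tr+g_j$ in $\cE$.

Next we localize $g_j$. Let $\chi$ equal $1$ on $[1/m,m]$, vanish outside
$[1/(2m),2m]$, and be affine on the two remaining intervals. Since
$|r\chi'(r)|\le2$, the function $\chi(\|M\|_1)g_j(M)$ is
$(\kappa+2\eta_j)$-Lipschitz. Take $m$ large and mollify at a scale smaller
than $1/(4m)$. This gives a $\kappa'$-Lipschitz function
$f_j\in C_c^\infty(\Sn\setminus\{0\})$ with
\[
 |f_j(M)|\le2\eta_j\|M\|_1,\qquad\tr+f_j\in\mathcal U_j.
\]
Choose $m_j>1$ so large that the annulus $\{1/m_j<\|M\|_1<m_j\}$ contains the
support of $f_j$, and that every $G\in\cE$ equal to $\tr+f_j$ on this annulus
belongs to $\mathcal U_j$. Then choose $t_j>0$ successively so that, with
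$K_j\coloneqq t_jm_j$, we have $t_{j+1}/m_{j+1}>LK_j$. In particular,
$K_j\to\infty$. Define
\[
 F(M)\coloneqq\tr M+\sum_{j\ge1}t_jf_j(M/t_j).
\]
The summands are supported in disjoint annuli that escape to infinity. Thus
$F$ is smooth and $F-\tr$ is $\kappa'$-Lipschitz, so $F\in\cE$.

The function $F-\tr$ vanishes near the origin and is $o(\|M\|_1)$ at infinity.
Hence $T_tF\to\tr$ as $t\uparrow\infty$ and as $t\downarrow0$, which proves (1).

For (2), it suffices by (1) and \eqref{eq:rescale} to consider
$u\in\cH_F(\Omega)$. Each operator $T_{1/K_j}F$ satisfies the hypotheses of
Lemma~\ref{lem:trap}. Given $\Omega'\Subset\Omega$, fix
$0<r<\operatorname{dist}(\Omega',\partial\Omega)$. For one sufficiently large
$j$, the functions
\[
 y\longmapsto\frac{u(x+ry)}{r^2K_j}\qquad(x\in\Omega')
\]
are all bounded by $1$ in $B_1$, and they solve the equation for $T_{1/K_j}F$.
The lemma gives $|u(x+h)+u(x-h)-2u(x)|\le CK_j|h|^2$ for $x\in\Omega'$ and
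$|h|<r$. Therefore $u\in C^{1,1}_{\loc}(\Omega)$.

Finally, $T_{1/t_j}F$ equals $\tr+f_j$ on $\{1/m_j<\|M\|_1<m_j\}$, so it
belongs to $\mathcal U_j$. It thus has a bounded solution $v$ satisfying
\eqref{eq:violation}. The function $t_jv$ belongs to $\cH_F(B_1)$ and satisfies
the same inequality. Since $j$ is arbitrary, (3) follows.
\end{proof}

\begin{remark}[The remaining cases]
The family $\cH(F)$ satisfies the hypotheses of \cite[Theorem~4.1]{ST} with
$\gamma=1$. By Corollary~\ref{cor:holder}, it has uniform $W^{2,p}$ estimates
for all finite $p$. For $\omega(r)=r$, Theorem~\ref{thm:counter} shows that it
has none for $p=\infty$. We do not decide whether \eqref{eq:holder} can fail at
$\beta=\gamma$ when $\gamma<1$, or when $\gamma=1$ and $n\in\{3,4\}$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Alb}
G. Alberti, \emph{Rank one property for derivatives of functions with bounded
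variation}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{123} (1993), 239--274.

\bibitem{ASS}
S. N. Armstrong, L. Silvestre, and C. K. Smart, \emph{Partial regularity of
solutions of fully nonlinear, uniformly elliptic equations}, Comm. Pure Appl.
Math. \textbf{65} (2012), 1169--1184.

\bibitem{Caf}
L. A. Caffarelli, \emph{Interior a priori estimates for solutions of fully
non-linear equations}, Ann. of Math. (2) \textbf{130} (1989), 189--213.

\bibitem{CC}
L. A. Caffarelli and X. Cabr\'e, \emph{Fully Nonlinear Elliptic Equations},
Amer. Math. Soc. Colloq. Publ., vol.~43, 1995.

\bibitem{CP}
L. A. Caffarelli and I. Peral, \emph{On $W^{1,p}$ estimates for elliptic
equations in divergence form}, Comm. Pure Appl. Math. \textbf{51} (1998),
1--21.

\bibitem{Chu1}
B. Chu, \emph{On singular sets of fully nonlinear uniformly elliptic
equations}, arXiv:2608.18217.

\bibitem{Chu2}
B. Chu, \emph{Nirenberg's theorem and singular solutions from traceless
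symmetric matrices}, arXiv:2609.25416.

\bibitem{DS}
R. A. DeVore and R. C. Sharpley, \emph{Maximal functions measuring
smoothness}, Mem. Amer. Math. Soc. \textbf{47} (1984), no.~293.

\bibitem{Geh}
F. W. Gehring, \emph{The $L^p$-integrability of the partial derivatives of a
quasiconformal mapping}, Acta Math. \textbf{130} (1973), 265--277.

\bibitem{LZ}
D. Li and K. Zhang, \emph{$W^{2,p}$ interior estimates of fully nonlinear
elliptic equations}, arXiv:1901.06063.

\bibitem{NTV}
N. Nadirashvili, V. Tkachev, and S. Vl\u{a}du\c{t}, \emph{A non-classical
solution to a Hessian equation from Cartan isoparametric cubic}, Adv. Math.
\textbf{231} (2012), 1589--1597.

\bibitem{NV}
N. Nadirashvili and S. Vl\u{a}du\c{t}, \emph{Singular solutions of Hessian
elliptic equations in five dimensions}, J. Math. Pures Appl. \textbf{100}
(2013), 769--784.

\bibitem{PT}
E. A. Pimentel and E. V. Teixeira, \emph{Sharp Hessian integrability estimates
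for nonlinear elliptic equations: an asymptotic approach}, J. Math. Pures Appl.
\textbf{106} (2016), 744--767.

\bibitem{Sav}
O. Savin, \emph{Small perturbation solutions for elliptic equations}, Comm.
Partial Differential Equations \textbf{32} (2007), 557--578.

\bibitem{SiT}
L. Silvestre and E. V. Teixeira, \emph{Regularity estimates for fully non
linear elliptic equations which are asymptotically convex}, in Contributions to
Nonlinear Elliptic Equations and Systems, Birkh\"auser, 2015, 425--438.

\bibitem{ST}
A. Sobral and E. V. Teixeira, \emph{From qualitative smoothness to uniform
estimates for fully nonlinear elliptic equations}, arXiv:2609.16334.

\bibitem{ST2}
A. Sobral and E. V. Teixeira, \emph{Endpoint differentiability moduli for fully
nonlinear elliptic equations}, arXiv:2609.16326.

\bibitem{STU}
A. Sobral, E. V. Teixeira, and J. M. Urbano, \emph{Qualitative-to-quantitative
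regularity for degenerate equations}, arXiv:2610.13137.

\bibitem{Tri}
H. Triebel, \emph{Theory of Function Spaces III}, Monographs in Mathematics,
vol.~100, Birkh\"auser, 2006.

\end{thebibliography}

\end{document}
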